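\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\Real}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Bb}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}

\title{Canonical representations of mixed Gaussian processes:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Chigansky and Kleptsyna found canonical innovation representations for the
sum of a Brownian motion and an independent Gaussian process, when the latter
either has a weakly singular covariance kernel or is a fractional Brownian
motion with any Hurst exponent. We give a short proof of both results.
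Equality of filtrations follows from one variance computation, based on the
symmetry of the Wiener--Hopf equation. Nondegeneracy of the fundamental
martingale follows by rescaling the test functions in a variational formula for
its variance. The proof needs neither Krein's method nor the differentiability
theory of weakly singular equations.
\end{abstract}

\section{Introduction}

The subject of this note is the \emph{mixed} process
\begin{equation}\label{XBG}
X_t=B_t+G_t,\qquad t\in[0,T],
\end{equation}
formed by a Brownian motion $B$ and a centered Gaussian process $G$, independent
of $B$. The leading example is the mixed fractional Brownian motion (fBm)
\begin{equation}\label{mfBm}
X_t=B_t+B^H_t,\qquad H\in(0,1],
\end{equation}
in which $G=B^H$ has covariance
\[
R(s,t)=\tfrac12\bigl(s^{2H}+t^{2H}-|t-s|^{2H}\bigr).
\]
The law of the mixed fBm is equivalent to that of $B$ exactly when $H>\frac34$
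(Cheridito \cite{Ch01}), and to that of $B^H$ exactly when $H<\frac14$ (see
van Zanten \cite{vZ07}).

Cai, Chigansky and Kleptsyna \cite{CCK} derived both facts from their main
result, a canonical innovation representation of $X$. This result has two forms.
Theorem~2.2 in \cite{CCK} treats \eqref{XBG} under a weak singularity condition,
and Theorem~2.4 shows that the martingale $\E(B_t|\F^X_t)$ innovates
\eqref{mfBm} for every $H$. The second form has since been used for likelihood
inference, for instance in \cite{CK19,Cai25}, where it is quoted from
\cite{CCK}. We are not aware of another proof of these theorems.

Our purpose is to prove both forms by a simpler argument, which has two
ingredients. First, the martingales obtained by projecting Wiener integrals on
$\F^X_t$ have a covariation density of rank one. Hence any one of them which is
nondegenerate represents all the others, and $X_t$ is the value of one of the
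others. Second, the variance of $\E(B_t|\F^X_t)$ is the supremum of a ratio of
homogeneous quantities, so that nondegeneracy can be read off from scaling.
The applications of the representation, given in Section~2.3 of \cite{CCK}, are
not revisited here.

Section~\ref{sec-main} states the theorems and compares the two proofs.
Section~\ref{sec-aux} collects the tools, and
Sections~\ref{sec-crit}--\ref{sec-fbm} contain the proofs.

\section{The main results}\label{sec-main}

\subsection{A background}

A representation of $X$ as a causal integral with respect to a Gaussian
martingale $Y$ is \emph{canonical} if $\F^X_t=\F^Y_t$ for all $t$. All
filtrations are completed by null sets. Suppose that
\begin{equation}\label{GK}
\E G_sG_t=\int_0^s\!\int_0^tK(x,y)\,dy\,dx .
\end{equation}
For square integrable $K$, a canonical representation is provided by the theory
of Shepp \cite{Sh66}, Hitsuda \cite{Hi68} and Kailath \cite{Kai70}, which is
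closely tied to the factorization theory of Gohberg and Krein \cite{GK70}. It is
written in terms of the solution of
\begin{equation}\label{Leq}
L(s,t)+\int_0^tK(s,r)L(r,t)\,dr=-K(s,t),\qquad s,t\in[0,T],\ s\ne t .
\end{equation}
For processes with stationary increments, moving average representations can
also be obtained from Krein's spectral theory of strings \cite{DvZZ}. None of
these theories is used below.

We call a Borel kernel $K$ \emph{weakly singular} if it is symmetric,
nonnegative definite and
\begin{equation}\label{Kws}
|K(s,t)|\le C\bigl(1+|s-t|^{-\alpha}\bigr)\quad\text{for some }\alpha\in[0,1).
\end{equation}
Under \eqref{GK}, only the bound is a restriction, as $K$ can be symmetrized.
Along with \eqref{Leq}, we consider the Wiener--Hopf equation
\begin{equation}\label{ueq}
u(s,t)+\int_0^tK(s,r)u(r,t)\,dr=f(s),\qquad s,t\in[0,T],
\end{equation}
with a bounded Borel forcing $f$. Both equations are imposed for $s>t$ as well.
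Both are uniquely solvable among functions integrable in $s$, see
Section~\ref{sec-ws}.

\subsection{The canonical representations}

\begin{teo}[{\cite[Theorem 2.2]{CCK}}]\label{thm-ws}
Let $X$ be as in \eqref{XBG} and \eqref{GK}, with $K$ weakly singular, and put
$\phi(s)=1-\int_0^sL(s,r)\,dr$. Then
\[
\overline B_t=\E\Bigl(\int_0^t\phi(s)\,dB_s\Bigm|\F^X_t\Bigr)
\]
is a Brownian motion and $\F^{\overline B}_t=\F^X_t$ for all $t\in[0,T]$. If $q$
denotes the unique solution of \eqref{ueq} with $f=\phi$, then
\[
\overline B_t=\int_0^tq(s,t)\,dX_s,\qquad
X_t=\int_0^t\hat q(s,t)\,d\overline B_s,\qquad
\hat q(s,t)=-\frac{\partial}{\partial s}\int_s^tq(r,s)\,dr .
\]
\end{teo}

To state the result for the mixed fBm, let
\[
\lambda_H=\frac{2H\,\Gamma(H+\frac12)\Gamma(3-2H)}{\Gamma(\frac32-H)},\qquad
(\Psi g)(s,t)=-2H\frac{\partial}{\partial s}\int_s^tg(r,t)\,
r^{H-\frac12}(r-s)^{H-\frac12}\,dr .
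\]
Here and in \eqref{ideq}, the derivative at $s=t$ is taken from the left.

\begin{teo}[{\cite[Theorem 2.4]{CCK}}]\label{thm-fbm}
Let $X$ be the mixed fBm with $H\in(0,1]$, and let $M_t=\E(B_t|\F^X_t)$.

\textup{(i)} For each $t\in(0,T]$, the equation
\begin{equation}\label{ideq}
g(s,t)+\frac{\partial}{\partial s}\int_0^tg(r,t)\frac{\partial}{\partial r}R(r,s)\,dr=1,
\qquad 0<s\le T,
\end{equation}
has exactly one solution which is bounded on $(0,t]$. It extends to a continuous
function on $[0,t]$, it is integrable on $[0,T]$, and
\begin{equation}\label{MX}
M_t=\int_0^tg(s,t)\,dX_s,\qquad \langle M\rangle_t=\int_0^tg(s,t)\,ds .
\end{equation}

\textup{(ii)} The function $\langle M\rangle$ is continuously differentiable on
$[0,T]$ and
\begin{equation}\label{Mqv}
\frac{d}{dt}\langle M\rangle_t=g^2(t,t)+\frac{2-2H}{\lambda_H}
\bigl(t^{\frac12-H}(\Psi g)(t,t)\bigr)^2>0,\qquad t\in(0,T].
\end{equation}
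Moreover, for all $t\in[0,T]$ we have $\F^M_t=\F^X_t$ and
\begin{equation}\label{XM}
X_t=\int_0^t\hat g(s,t)\,dM_s,\qquad
\hat g(s,t)=1-\frac{d}{d\langle M\rangle_s}\int_0^tg(r,s)\,dr .
\end{equation}
\end{teo}

\begin{rem}
These statements correct two slips in the printed ones.

1. In \cite{CCK}, $\phi$ is defined with $L(r,s)$ in place of $L(s,r)$, although
the function $q$ in the proof there corresponds to our $\phi$. The order
matters. If $K\equiv1$, then $L(s,t)=-1/(1+t)$, and the printed definition
leads to $q(t,t)=(1+\log(1+t))/(1+t)$. By Theorem~\ref{thm-crit} below, this
would give $\E\overline B{}^2_t<t$ for $t>0$.

2. The inequality in \eqref{Mqv} is stated in \cite{CCK} on $[0,T]$. The proof
below shows that the derivative at $t=0$ equals $1$ for $H>\frac12$, $\frac12$
for $H=\frac12$, and $0$ for $H<\frac12$.
\end{rem}

\subsection{A criterion for equality of filtrations}

Both theorems will be deduced from the following statement. We write $\Hs^Z_t$
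for the closed linear span of $\{Z_s,\ s\le t\}$ in $L^2(\Omega)$.

\begin{teo}\label{thm-crit}
Let $Z$ be a centered Gaussian process with
\begin{equation}\label{Zcov}
\E Z_sZ_t=s\wedge t+\int_0^s\!\int_0^tK(x,y)\,dy\,dx,
\end{equation}
where $K$ is weakly singular, and let $u$ solve \eqref{ueq} with a bounded Borel
$f$. Then
\[
Y_t=\int_0^tu(s,t)\,dZ_s
\]
is an $\F^Z_t$-martingale with $\langle Y\rangle_t=\int_0^tu^2(s,s)\,ds$.
If $u(s,s)\neq0$ for almost all $s$, then $\Hs^Y_t=\Hs^Z_t$, and hence
$\F^Y_t=\F^Z_t$, for all $t\in[0,T]$.
\end{teo}

\begin{rem}
1. Several elements of our argument are known. The formula for
$\langle Y\rangle$ is Lemma~3.2 in \cite{CCK}, where $u$ is assumed
differentiable in $t$. This formula and its bilinear form \eqref{rank1} are
versions of the classical Bellman--Krein identity for the dependence of a
resolvent on the interval, see \cite{Be57,GK70}. The expression \eqref{qdef} for
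$q$, and the idea of applying the Molchan--Golosov transformation to $X$ when
$H<\frac12$, are taken from \cite{CCK}. The use of iterated kernels in
Section~\ref{sec-ws} is standard.

2. The simplifications are as follows. In \cite{CCK}, equality of filtrations is
proved three times: twice by differentiating an orthogonality relation to reach
a Volterra equation, and once through an identity for $L$ obtained by Krein's
method. The computation \eqref{zero} replaces all three. Positivity in
\eqref{Mqv} is also derived in \cite{CCK} from homogeneity, but by
differentiating the integral equation, which requires regularity of its solution
in both variables (Lemmas~3.5 and~3.6 there). In Section~\ref{sec-pos} we
rescale step functions instead. Finally, we need none of the three alternative
forms of \eqref{ideq} in Theorem~5.1 of \cite{CCK}, and no explicit expression
for the transformed kernel.
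\end{rem}

\section{Notation and auxiliary results}\label{sec-aux}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm in
$L^2$. The space $L^2_t=L^2([0,t])$ is embedded in $L^2(\Real)$ by extending
functions by zero. The Banach space of bounded Borel functions on $[0,T]$, with
the supremum norm, is denoted by $\Bb$.

\subsection{Weakly singular equations}\label{sec-ws}

Let $K$ be weakly singular and put
\[
(K_tw)(s)=\int_0^tK(s,r)w(r)\,dr,\qquad s\in[0,T].
\]
After enlarging $C$ and $\alpha$, we may assume that
$|K(s,r)|\le C|s-r|^{-\alpha}$ with an irrational $\alpha\in(0,1)$. By Young's
inequality, $K_t$ is bounded on $L^2_t$. It is nonnegative there, so $I+K_t$ is
invertible on $L^2_t$. The elementary estimate
\[
\int_0^T|s-x|^{-\alpha}|x-r|^{-\beta}dx\le C'|s-r|^{-(\alpha+\beta-1)^+},
\qquad \beta\in[0,1),\ \alpha+\beta\ne1,
\]
shows that the kernel $K_t^{(j)}(s,r)$ of $K_t^j$ is $O(|s-r|^{-\alpha})$ for
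each $j\ge1$, and is bounded for $j=n:=\lceil1/(1-\alpha)\rceil$. Both bounds
are uniform in $t$.

\begin{lem}\label{lem-inv}
The operator $I+K_t$ is injective on $L^1([0,t])$ and invertible on $\Bb$. Its
inverse on $\Bb$ is continuous in $t\in[0,T]$ in the operator norm.
\end{lem}

\begin{proof}
If $w+K_tw=f$, then
\begin{equation}\label{iter}
w=\sum_{j=0}^{n-1}(-K_t)^jf+(-K_t)^nw .
\end{equation}
So for $f\in\Bb$, every solution in $L^1([0,t])$ is essentially bounded, and
coincides with the unique solution $w\in L^2_t$. The function $f-K_tw$ is then
the unique solution in $\Bb$. Finally, the norm of $K_t-K_s$ on $\Bb$ is
$O(|t-s|^{1-\alpha})$, and inversion of bounded operators is continuous.
\end{proof}

Thus the solution of \eqref{ueq} is bounded and
\begin{equation}\label{cont}
t\mapsto u(\cdot,t)\quad\text{is uniformly continuous from $[0,T]$ to }\Bb .
\end{equation}
The next lemma is needed only for Theorem~\ref{thm-ws}.

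\begin{lem}\label{lem-L}
Equation \eqref{Leq} has a unique solution integrable in $s$. It is jointly
Borel and satisfies $|L(s,t)|\le C''|s-t|^{-\alpha}$.
\end{lem}

\begin{proof}
Applying $I+K_t$ to
\[
L(\cdot,t):=\sum_{j=1}^{n-1}(-1)^jK_t^{(j)}(\cdot,t)
+(-1)^n(I+K_t)^{-1}K_t^{(n)}(\cdot,t)
\]
gives a sum which telescopes to $-K(\cdot,t)$. Uniqueness and the bound follow
from Lemma~\ref{lem-inv}. To see that the last term is jointly Borel, expand it
by \eqref{iter} with $f=K_t^{(n)}(\cdot,t)$, and replace $w$ on the right by
$P_m(K_t)f$, where the polynomials $P_m$ tend to $1/(1+x)$ locally uniformly on
$[0,\infty)$. The resulting functions are jointly Borel. They converge
pointwise, because $K_t^n:L^2_t\to\Bb$ is bounded.
\end{proof}

\subsection{Stochastic integrals}

If $Z$ satisfies \eqref{Zcov}, the integral $Z(\psi)=\int\psi\,dZ$ extends by
continuity from step functions to $L^2_T$, and
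\begin{equation}\label{isom}
\E Z(\psi)Z(\chi)=(\psi+K_T\psi,\chi).
\end{equation}
The corresponding norm is equivalent to that of $L^2_T$. Therefore
$\Hs^Z_t=\{Z(\psi):\psi\in L^2_t\}$. For a centered variable which is jointly
Gaussian with $Z$, conditioning on $\F^Z_t$ is the orthogonal projection on
$\Hs^Z_t$.

A Gaussian martingale $Y$ with $Y_0=0$ and continuous variance has a continuous
version, with $\langle Y\rangle_t=\E Y_t^2$. Every $\eta\in\Hs^Y_t$ has the form
$\int_0^t\theta\,dY$ with $\theta\in L^2(d\langle Y\rangle)$. Since
$\E\eta Y_s=\int_0^s\theta\,d\langle Y\rangle$ for $s\le t$,
\begin{equation}\label{rep}
\eta=\int_0^t\Bigl(\frac{d}{d\langle Y\rangle_s}\E\eta Y_s\Bigr)dY_s .
\end{equation}
The derivatives defining $\hat q$ and $\hat g$ are understood in this
Radon--Nikodym sense.

\subsection{Fractional Brownian motion with $H<\frac12$}\label{sec-MG}

Put $a=\frac12-H\in(0,\frac12)$, $\kappa=\sqrt{(2-2H)/\lambda_H}$ and
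$c=1/\bigl(2H\kappa\,\Gamma(a)\Gamma(1-a)\bigr)$. Define an operator and its
adjoint by
\begin{equation}\label{S}
(S\psi)(s)=c\int_s^T\Bigl(\frac sr\Bigr)^a(r-s)^{a-1}\psi(r)\,dr,\qquad
(S^*h)(r)=c\,r^a\!\int_0^1x^a(1-x)^{a-1}h(rx)\,dx .
\end{equation}
The kernel of $S$ is at most $c(r-s)^{a-1}$, so $S$ is bounded on $L^2_T$. It
maps $L^2_t$ into itself. For $\psi\in L^2_t$, Fubini's theorem and the beta
integral give
\[
2H\kappa\int_s^t(S\psi)(r)\,r^{-a}(r-s)^{-a}dr=\int_s^tr^{-a}\psi(r)\,dr,
\qquad 0<s\le t .
\]
Hence $S$ is injective, and if $\psi$ is continuous on $[0,t]$, then
\begin{equation}\label{PsiS}
\kappa\,s^a(\Psi S\psi)(s,t)=\psi(s),\qquad 0<s\le t .
\end{equation}

We use the standard construction of the Wiener integral with respect to fBm,
based on the Molchan--Golosov representation (see \cite{NVV99} and
\cite[Section~4]{PT01}). In the above notation it reads as follows.
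\begin{quote}
Each step function $h$ on $[0,t]$ belongs to $SL^2_t$ and
$\E B^H(h)^2=\|S^{-1}h\|^2$. The functions $S^{-1}h$ obtained in this way are
dense in $L^2_t$.
\end{quote}
The integral $B^H(S\psi)$ is then defined for all $\psi\in L^2_t$ by continuity,
and has variance $\|\psi\|^2$.

\section{Proof of Theorem \ref{thm-crit}}\label{sec-crit}

By \eqref{isom} and \eqref{ueq}, $Y_t$ is the unique element of $\Hs^Z_t$ such
that
\begin{equation}\label{char}
\E Y_tZ(\psi)=(f,\psi),\qquad\psi\in L^2_t .
\end{equation}
Thus $Y_t-Y_s$ is orthogonal to $\Hs^Z_s$ for $s\le t$, and $Y$ is a martingale.

Let $v$ solve \eqref{ueq} with another forcing $h\in\Bb$, and let $V$ be the
corresponding martingale. For $s\le t$, use \eqref{char}, and then express $h$
through $v(\cdot,s)$ and $f$ through $u(\cdot,t)$:
\begin{align*}
\E Y_tV_t&=\int_0^tu(r,t)h(r)\,dr
=\int_0^tu(r,t)v(r,s)\,dr+\int_0^t\!\int_0^su(r,t)K(r,x)v(x,s)\,dx\,dr,\\
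\E Y_sV_s&=\int_0^sv(r,s)f(r)\,dr
=\int_0^sv(r,s)u(r,t)\,dr+\int_0^s\!\int_0^tv(r,s)K(r,x)u(x,t)\,dx\,dr .
\end{align*}
The double integrals coincide, since $K$ is symmetric. Therefore
\[
\E Y_tV_t-\E Y_sV_s=\int_s^tu(r,t)v(r,s)\,dr .
\]
Sum these increments over a partition of $[0,t]$ and let its mesh tend to zero.
By \eqref{cont}, the integrands converge uniformly, and we get
\begin{equation}\label{rank1}
\E Y_tV_t=\int_0^tu(r,r)v(r,r)\,dr .
\end{equation}
For $h=f$, this is the formula for $\langle Y\rangle$.

Now suppose that $u(r,r)\ne0$ almost everywhere. The ratio
$\theta(r)=v(r,r)/u(r,r)$ belongs to $L^2(d\langle Y\rangle)$. Since
\eqref{rank1} gives all the brackets of the martingales $Y$ and $V$,
\begin{equation}\label{zero}
\E\Bigl(V_t-\int_0^t\theta\,dY\Bigr)^2
=\int_0^t\bigl(v(r,r)-\theta(r)u(r,r)\bigr)^2dr=0 .
\end{equation}
Hence $V_t\in\Hs^Y_t$ for any $h\in\Bb$. Fix $t$ and choose $h=1+K_t1$. Then
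$v(\cdot,t)\equiv1$ and $V_t=Z_t$. So $Z_t\in\Hs^Y_t$ for every $t$, which gives
$\Hs^Z_t\subseteq\Hs^Y_t$. The opposite inclusion holds by the definition
of $Y$. \qed

\section{Proof of Theorem \ref{thm-ws}}

By Lemma~\ref{lem-L}, the functions $\phi$ and
\begin{equation}\label{qdef}
q(s,t):=1+\int_s^tL(s,\tau)\,d\tau=\phi(s)+\int_0^tL(s,\tau)\,d\tau,
\qquad s,t\in[0,T],
\end{equation}
are bounded. By Fubini's theorem and \eqref{Leq},
\[
\int_0^tK(s,r)q(r,t)\,dr
=\int_0^t\Bigl(K(s,\tau)+\int_0^\tau K(s,r)L(r,\tau)\,dr\Bigr)d\tau
=-\int_0^tL(s,\tau)\,d\tau .
\]
Thus $q$ is the solution of \eqref{ueq} with $f=\phi$, and $q(s,s)=1$.
Theorem~\ref{thm-crit} with $Z=X$ shows that $Y_t=\int_0^tq(s,t)\,dX_s$ is a
Brownian motion and $\Hs^Y_t=\Hs^X_t$. By independence of $B$ and $G$, the
projection $\overline B_t$ satisfies \eqref{char} with $f=\phi$, so
$\overline B=Y$. Finally, for $s\le t$, \eqref{isom} and \eqref{ueq} give
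\[
\E X_t\overline B_s=\int_0^sq(r,s)\,dr+\int_0^t\bigl(\phi(r)-q(r,s)\bigr)dr
=\int_0^t\phi(r)\,dr-\int_s^tq(r,s)\,dr,
\]
and the formula for $\hat q$ follows from \eqref{rep}. \qed

\section{Proof of Theorem \ref{thm-fbm}}\label{sec-fbm}

Write $m(t)=\E M_t^2$. We first put $M$ in the setting of
Theorem~\ref{thm-crit}, then show that $m'>0$, and finally identify the kernels.

\subsection{The martingale $M$}

\begin{lem}\label{lem-M}
For each $t\in(0,T]$, we have $M_t=X(g_t)$ with a function $g_t\in L^2_t$,
continuous on $[0,t]$. The function $m$ belongs to $C^1([0,T])$, and the equality
in \eqref{Mqv} holds with $g(s,t)=g_t(s)$, $s\le t$. If $m'>0$ on $(0,T]$, then
$\Hs^M_t=\Hs^X_t$ for all $t$.
\end{lem}

\begin{proof}
\emph{The case $H=\frac12$.} Here $M=X/2$, $m(t)=t/2$, $g_t=\Psi g=\frac12$ on
$[0,t]$ and $\lambda_H=1$, so all the claims hold.

\emph{The case $H>\frac12$.} The process $Z=X$ satisfies \eqref{Zcov} with
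$K(s,t)=H(2H-1)|s-t|^{2H-2}$, and $M_t$ satisfies \eqref{char} with $f=1$. So
Theorem~\ref{thm-crit} applies with $Y=M$ and $g_t=u(\cdot,t)\one_{[0,t]}$. The
convolution of an integrable function with a bounded one is continuous. Hence
$u(\cdot,t)=1-K_tu(\cdot,t)$ is continuous, and $u$ is jointly continuous by
\eqref{cont}. Thus $m'(t)=u^2(t,t)$ is continuous. The integral in the
definition of $(\Psi g)(s,t)$ is $O((t-s)^{H+1/2})$ as $s\uparrow t$, so
$(\Psi g)(t,t)=0$.

\emph{The case $H<\frac12$.} Put $Z(\psi)=X(S\psi)$ for $\psi\in L^2_T$, and
$Z_t=Z(\one_{[0,t]})$. By Section~\ref{sec-MG},
\[
\E Z(\psi)^2=\|\psi\|^2+\|S\psi\|^2 .
\]
So \eqref{Zcov} holds with $K$ the kernel of $S^*S$. This kernel is weakly
singular, since
\[
0\le K(s,t)\le c^2\int_0^\infty x^{a-1}\bigl(x+|s-t|\bigr)^{a-1}dx=C|s-t|^{-2H}.
\]
Again by Section~\ref{sec-MG}, the variables $X(h)=Z(S^{-1}h)$, with $h$ a step
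function on $[0,t]$, are dense in $\Hs^Z_t$. Therefore $\Hs^Z_t=\Hs^X_t$. For
$\psi\in L^2_t$,
\[
\E M_tZ(\psi)=\E B_tX(S\psi)=(1,S\psi)=(S^*1,\psi).
\]
This is \eqref{char} with the bounded function $f=S^*1$. So
Theorem~\ref{thm-crit} applies with $Y=M$, and $M_t=X(g_t)$ with
$g_t=S\bigl(u(\cdot,t)\one_{[0,t]}\bigr)$.

Since $u$ is bounded, the same property of convolutions shows that $g_t$ is
continuous on $(0,T]$. It is continuous at $0$ as well, because
$\int_0^T(s/(s+x))^ax^{a-1}dx\to0$ as $s\to0$. Equation \eqref{ueq} now reads
$u(\cdot,t)=S^*(1-g_t)$. By \eqref{S} and \eqref{cont}, $u$ is jointly
continuous, and so $m'(t)=u^2(t,t)$ is continuous. It remains to note that
$g_t(t)=0$, and that $u(t,t)=\kappa\,t^a(\Psi g)(t,t)$ by \eqref{PsiS}.
\end{proof}

\subsection{Positivity and equality of filtrations}\label{sec-pos}

Since $M_t$ is the projection of $B_t$ on $\Hs^X_t$,
\[
m(t)=\sup_h\frac{\bigl(\E B_tX(h)\bigr)^2}{\E X(h)^2}
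=\sup_h\frac{\bigl(\int h(s)\,ds\bigr)^2}{\|h\|^2+\E B^H(h)^2},
\]
where $h$ runs over the nonzero step functions on $[0,t]$. Replace $h$ by
$h(\cdot/\mu)$, where $1\le\mu\le T/t$. The numerator is multiplied by $\mu^2$,
and the two terms in the denominator by $\mu$ and $\mu^{2H}$. Consequently,
\[
m(\mu t)\ge\mu^\gamma m(t),\qquad\gamma:=\min(1,2-2H).
\]
Thus $t^{-\gamma}m(t)$ is nondecreasing. Differentiating, and then taking
$h=\one_{[0,t]}$, we obtain
\[
m'(t)\ge\gamma\,\frac{m(t)}t\ge\frac{\gamma}{1+t^{2H-1}},\qquad t\in(0,T].
\]
This is positive for $H<1$. For $H=1$ we have $K\equiv1$, $u(s,t)=1/(1+t)$ and
$m'(t)=(1+t)^{-2}>0$. By Lemma~\ref{lem-M}, \eqref{Mqv} holds and
$\Hs^M_t=\Hs^X_t$. In particular, $\F^M_t=\F^X_t$.

\subsection{The equation \eqref{ideq} and the inverse transformation}

Let $\sigma(x)=H|x|^{2H-1}\sign x$, so that
$\frac{\partial}{\partial r}R(r,s)=\sigma(s-r)-\sigma(-r)$. For a bounded
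$h\in L^2_t$, the function
\[
F_h(s):=(\sigma*h)(s)-(\sigma*h)(0),\qquad s\in\Real,
\]
is continuous, and for $s\ge0$ it equals
$\int_0^th(r)\frac{\partial}{\partial r}R(r,s)\,dr$. Outside $[0,t]$ it is
smooth. Since $\sigma$ is monotone on each half-line,
\begin{equation}\label{out}
|F_h'(s)|\le\|h\|_\infty\,|\sigma(s)-\sigma(s-t)|,\qquad s\notin[0,t],
\end{equation}
and this bound is locally integrable on $\Real$.

\medskip\noindent\emph{Existence.}
We claim that
\begin{equation}\label{MXcov}
\E M_tX_s=\int_0^sg_t(r)\,dr+F_{g_t}(s),\qquad s\in[0,T].
\end{equation}
Take step functions $h_j$ on $[0,t]$ with $X(h_j)\to X(g_t)=M_t$ in
$L^2(\Omega)$. By independence of $B$ and $B^H$, $h_j\to g_t$ in $L^2_t$, and so
$\sigma*h_j\to\sigma*g_t$ in $L^2([0,T])$. For each $j$, the function
\[
s\mapsto\E X(h_j)X_s-\int_0^sh_j(r)\,dr-(\sigma*h_j)(s)
\]
is constant on $[0,T]$. The limit of these functions is therefore constant almost
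everywhere, and everywhere by continuity. Evaluating it at $s=0$ gives
\eqref{MXcov}.

For $s\le t$, the left-hand side of \eqref{MXcov} equals $\E B_tX_s=s$. Hence
$F_{g_t}'=1-g_t$ on $(0,t]$, that is, $g(s,t)=g_t(s)$ satisfies \eqref{ideq}
there. For $s>t$, equation \eqref{ideq} prescribes $g(s,t)=1-F'_{g_t}(s)$, which
is integrable by \eqref{out}. Since $m(t)=\E B_tM_t=\int_0^tg_t(s)\,ds$, both
formulas in \eqref{MX} hold.

\medskip\noindent\emph{The inverse transformation.}
We have just seen that $F_{g_t}(s)=\int_0^s(1-g(r,t))\,dr$ for all $s\in[0,T]$.
Exchanging $s$ and $t$ in \eqref{MXcov}, we get
\[
\E X_tM_s=\langle M\rangle_s+t-\int_0^tg(r,s)\,dr,\qquad 0<s\le t .
\]
As $X_t\in\Hs^M_t$, formula \eqref{XM} follows from \eqref{rep}.

\medskip\noindent\emph{Uniqueness.}
Let $h$ be the difference of two solutions on $(0,t]$, extended by zero. Then $h$
is bounded and $F_h'=-h$ on $(0,t)$. Together with \eqref{out} and continuity,
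this shows that $F_h$ is locally absolutely continuous on $\Real$. Let
$k=\sigma'$ in the sense of distributions. Then $w:=h+k*h=h+F_h'$ is a locally
integrable function, which vanishes on $(0,t)$.

The distribution $k$ is nonnegative definite. Indeed, after a translation, a
test function $\psi$ is supported in $(0,\infty)$, and
\[
(k*\psi,\psi)=-\frac12\iint|x-y|^{2H}\psi'(x)\psi'(y)\,dx\,dy
=\E\Bigl(\int\psi'(x)B^H_x\,dx\Bigr)^2\ge0 .
\]
Let $\eta_\varepsilon\ge0$ be an even mollifier supported in
$[-\varepsilon,\varepsilon]$, and put $h_\varepsilon=h*\eta_\varepsilon$. Then
\[
\|h_\varepsilon\|^2\le(h_\varepsilon+k*h_\varepsilon,h_\varepsilon)
=\int w\,(h_\varepsilon*\eta_\varepsilon)\,ds
\le\|h\|_\infty\int_{[-2\varepsilon,0]\cup[t,t+2\varepsilon]}|w|\,ds
\xrightarrow{\ \varepsilon\to0\ }0 .
\]
So $h=0$ almost everywhere and $F_h\equiv0$. By \eqref{ideq}, the two solutions
agree at every $s\in(0,T]$. This completes the proof of
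Theorem~\ref{thm-fbm}. \qed

\end{document}
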